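\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Degeneracy of $A(\infty)$-structures and operations in Hochschild and Harrison cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The homology of a differential algebra over a field is an $A(\infty)$-algebra \cite{Kade1}. A graded algebra $A$ is called intrinsically formal if every such structure extending its multiplication is equivalent to the trivial one. In \cite{Kade2} Kadeishvili identified the equivalence classes of these structures with a set $D(A,A)$ of classes of twisting cochains. He proved that $D(A,A)=0$ if $Hoch^{n,2-n}(A,A)=0$ for all $n\geq 3$, and gave the commutative version with Harrison cohomology. Later forms of this theorem \cite{RW}, \cite{Emp1}, \cite{Emp3} allow other ground rings and other types of algebras, but they still assume that the cohomology vanishes.

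In characteristic zero finer tools exist: the miniversal cone of Schlessinger and Stasheff \cite{SS}, and the Kaledin class \cite{Kal}, \cite{Lunts}, \cite{Emp1} (see also \cite{Emp2}). In characteristic $p$ the Kaledin class is known to detect formality up to order $n$ when $n!$ is invertible. We ask for a condition which is necessary and sufficient for $D(A,A)=0$ in any characteristic.

We construct a sequence of operations $\beta_r$, $r\geq1$, from $Hoch^{v+1,-v}(A,A)$ to $Hoch^{p^rv+2,-p^rv}(A,A)$, each defined on the kernel of the previous one. The main result, Theorem \ref{main}, says that {\it $D(A,A)=0$ if and only if every unobstructed class in $Hoch^{n,2-n}(A,A)$, $n\geq3$, is a sum of values of these operations}. Necessity holds for all algebras. For sufficiency we need a finiteness assumption. It is satisfied by all finite dimensional algebras, by all algebras of finite type over a perfect field, and by all algebras to which Kadeishvili's theorem applies. In characteristic zero there are no operations and the criterion is essentially that of \cite{SS}; the new case is characteristic $p$. We also prove the following.

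(1) Formality of a differential algebra with homology of finite type descends along every extension of a perfect field. This is classical in characteristic zero \cite{HS}, \cite{Lunts}, and was known up to order $n<p$ in characteristic $p$ \cite{Emp1}. Emprin \cite{Emp3} has shown that descent along faithfully flat extensions can fail in characteristic $p$. We shall see that it fails over every imperfect field.

(2) For every prime $p$ there is a finite dimensional algebra over $\mathbb F_p$ which is intrinsically formal over a field $K\supset\mathbb F_p$ exactly when $K$ is perfect. It shows that the operations cannot be left out of the criterion.

(3) The zero set of any system of forms occurs as $D(A,A)$. The zero set of any system of rational quadratic forms occurs in the simply connected commutative case; this is a special case of a realization problem posed in \cite{SS}. It follows that recognizing intrinsically formal rational cohomology algebras is equivalent to Hilbert's tenth problem over $\mathbb Q$.

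Throughout, $\Lambda$ is a field of characteristic $p\geq0$. For $p=0$ the only power of $p$ that we allow is $p^0=1$. Algebras are associative and $\mathbb Z$-graded. Finite type means finite dimension in each degree.

\section{Products}

Let $T(A)=\sum_n\otimes^nA$ be the tensor coalgebra, in which $a_1\otimes\dots\otimes a_n$ has degree $\sum\dim a_i-n$. Signs follow the Koszul rule for this grading. Write $\nabla$ for the comultiplication and $pr:T(A)\to A$ for the projection. We identify a Hochschild cochain $f\in C^{n,k}(A,A)=Hom^k(\otimes^nA,A)$ with the coderivation $\sum id\otimes f\otimes id$, of degree $n+k-1$. Gerstenhaber's product \cite{G1} is then $f\smile_1g=pr\,fg$. The multiplication of $A$ gives a coderivation $b$ with $b^2=0$, and $\delta f=-[b,f]$ is the Hochschild coboundary up to sign. We abbreviate
$$
C^i_w=C^{w+i,-w}(A,A),\qquad H^i_w=Hoch^{w+i,-w}(A,A),\qquad w\geq1,
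$$
and call $w$ the weight. More generally, an operator on $T(A)$ of degree $i-1$ which shortens tensors by $w+i-1$ factors has weight $w$. Weights add under composition, and $b$ has weight $0$. Kadeishvili's hypothesis is that all $H^2_w$ vanish.

Let $G$ be the group of coalgebra automorphisms $g=id+g_1+g_2+\dots$ of $T(A)$, where $g_w$ has degree $0$ and weight $w$. Such a $g$ is determined by its components $pr\,g_w\in C^1_w$, and these can be prescribed freely. Let $\varepsilon(z)$ be the element whose only component is $z\in C^1_w$.

Let $G_v$ be the subgroup of elements with no components of weight $<v$. The component of weight $v$, possibly zero, is called the {\it leading term} of an element of $G_v$. It is a homomorphism $G_v\to C^1_v$. An infinite product whose $v$-th factor lies in $G_v$ is defined, because it stabilizes in each weight.

\section{Twisting cochains}

Following \cite{Kade2}, a twisting cochain is a sum $a=a_1+a_2+\dots$, $a_w\in C^2_w$, such that $\delta a=a\smile_1a$, that is $(b+a)^2=0$. The group $G$ acts on twisting cochains by
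$$
g*a=g(b+a)g^{-1}-b .
$$
The orbits are the equivalence classes of \cite{Kade2}, and they form the pointed set $D(A,A)$. If $g\in G_w$ has leading term $z$, then
\begin{equation}\label{pert}
g*a=a+\delta z+(\mbox{terms of weight}>w).
\end{equation}

Let $F_w$ be the set of twisting cochains with no components of weight $<w$. For $a\in F_w$ the component $a_w$ is a cocycle. Put
$$
U_w=\{g\in G:\ g*0\in F_w\}.
$$
This is the subgroup of elements which commute with $b$ in weights $<w$, and it contains $G_w$. Let $a\in F_w$. From $g*a=g*0+gag^{-1}$ we see that $g*a\in F_w$ if and only if $g\in U_w$, and that then
\begin{equation}\label{shift}
[(g*a)_w]=[a_w]+o_w(g),\qquad\mbox{where}\quad o_w(g)=[(g*0)_w]\in H^2_w .
\end{equation}
So $o_w:U_w\to H^2_w$ is a homomorphism. It vanishes on $G_w$ and on $U_{w+1}$. If $o_w(g)=0$, then by (\ref{pert}) we have $\varepsilon(y)g\in U_{w+1}$ for some $y\in C^1_w$.

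The next two lemmas are standard; the first is the construction of a morphism homotopic to the identity, cf.\ \cite[Ch.~I]{Sei}. We include proofs which work in any characteristic.

\begin{lemma}\label{inner}
For any twisting cochain $a$, every coboundary in $C^1_v$ is the leading term of some $g\in G_v$ with $g*a=a$.
\end{lemma}

\noindent{\bf Proof.} Let $d=b+a$ and $c\in C^0_v$. Define $g\in G_v$ and an operator $h$ by
$$
h=\sum_i id^{\otimes i}\otimes c\otimes g,\qquad pr\,g=pr\,(id+[d,h]).
$$
This is a recursion on the weight, since $c$ has positive weight. The leading term of $g$ is $-\delta c$. Put $R=g-id-[d,h]$, so that $[d,g]=[d,R]$. From $\nabla h=(id\otimes h+h\otimes g)\nabla$ we get
$$
\nabla R=(id\otimes R+R\otimes g+h\otimes[d,R])\nabla .
$$
Hence the part of $R$ of lowest weight is a coderivation. Its projection to $A$ is zero, so it is zero. Thus $R=0$ and $[d,g]=0$.

\begin{lemma}\label{inv}
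Let $C'$ be a bigraded subcomplex of the Hochschild complex, closed under $\smile_1$, whose inclusion induces an isomorphism in cohomology. Suppose that the elements of $G$ with components in $C'$ form a subgroup $G'$, and that $G'$ preserves the set $Tw'$ of twisting cochains with components in $C'$. Then $Tw'/G'\to D(A,A)$ is a bijection.
\end{lemma}

\noindent{\bf Proof.} Suppose that the components of a twisting cochain $a$ lie in $C'$ in weights $<w$. Then $\delta a_w\in C'$, so $a_w+\delta z\in C'$ for some $z$. Replace $a$ by $\varepsilon(z)*a$ and continue. This proves surjectivity.

Let $a,a'\in Tw'$ and $a'=g*a$, where $g\in G_v$ has leading term $z$. Then $\delta z\in C'$, so $z-z'$ is a coboundary for some $z'\in C'$. By Lemma \ref{inner} it is the leading term of some $k\in G_v$ fixing $a$. The element $\varepsilon(z')^{-1}gk^{-1}\in G_{v+1}$ takes $a$ to $\varepsilon(z')^{-1}*a'$. Continuing, we obtain an infinite product in $G'$ which takes $a'$ to $a$.

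\section{Operations in Hochschild cohomology}

By (\ref{shift}), a class in the image of $o_w$ can be removed from a twisting cochain even when it is not zero. In this section we determine this image.

The phenomenon has known relatives. Gerstenhaber \cite{G2} studied obstructions to integrating derivations of an ungraded algebra in characteristic $p$, see also \cite{GS}. Tirado Hern\'andez \cite{Tir} showed that integrability in the sense of Hasse and Schmidt can jump only at powers of $p$. The shape of Theorem \ref{oper} is suggested by Serre's Bockstein operations \cite[Lecture 27]{Mum} and by Borel's structure theorem for Hopf algebras.

Call $c\in G$ a {\it curve of step $v$} if its components vanish in all weights not divisible by $v$. Such curves form a subgroup of $G_v$. For a curve $c=\sum_j c_{jv}$ and $\lambda\in\Lambda$, the operator $c[\lambda]=\sum_j\lambda^jc_{jv}$ is again a curve of step $v$. The cochain $c*0$ has components only in the weights $jv$, and
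\begin{equation}\label{scale}
(c[\lambda]*0)_{jv}=\lambda^j(c*0)_{jv}.
\end{equation}

For $v<w$ let $Z_v(w)\subset C^1_v$ be the set of leading terms of the curves of step $v$ which lie in $U_w$. It is a vector subspace, it decreases with $w$, and $Z_v(v+1)$ is the space of all cocycles.

If $p^r$ divides $w$, let $B^r_w\subset H^2_w$ be the set of classes $o_w(c)$, where $c\in U_w$ is a curve of step $w/p^r$. These are subgroups
$$
0=B^0_w\subset B^1_w\subset\dots,
$$
and we denote the last of them by $B_w$. So $B_w=0$ if $p$ does not divide $w$, and in particular if $p=0$. By (\ref{scale}), $B^r_w$ is stable under multiplication by $p^r$-th powers. Hence it is a subspace if $\Lambda$ is perfect.

\begin{theorem}\label{oper}
For any graded algebra and any $w\geq1$ the following holds, where $1\leq v<w$.

(i) The leading term of every element of $U_w\cap G_v$ lies in $Z_v(w)$.

(ii) If $w/v$ is not a power of $p$, then $Z_v(w+1)=Z_v(w)$.

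(iii) If $w=p^rv$, there is an additive map
$$
\beta_r:Z_v(w)\to H^2_w/B^{r-1}_w
$$
which takes the leading term of a curve $c\in U_w$ of step $v$ to $o_w(c)$. It satisfies $\beta_r(\lambda z)=\lambda^{p^r}\beta_r(z)$. Its kernel is $Z_v(w+1)$ and its image is $B^r_w/B^{r-1}_w$.

(iv) $o_w(U_w)=B_w$.
\end{theorem}

\noindent{\bf Proof.} Fix $N$, consider $w\leq N$, and suppose first that $\Lambda$ has at least $N$ elements. Statement (i) is empty for $w=1$. Assuming (i) for $w$, we prove (ii)--(iv) for $w$ and (i) for $w+1$. We begin with two remarks.

First, let $c\in U_w$ be a curve of step $v$, where $v$ divides $w$. Suppose that $o_w(c)=o_w(c')$ for a curve $c'\in U_w$ whose step is a proper multiple of $v$. Then for a suitable $y\in C^1_w$ the element
\begin{equation}\label{corr}
\varepsilon(y)\,c\,c'^{-1}
\end{equation}
is a curve of step $v$ in $U_{w+1}$ with the same leading term as $c$.

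Second, suppose that (ii) is known for $w$ and all steps greater than $v$, and let $g\in U_w\cap G_{v+1}$. By (i) we can divide $g$ successively by curves $c^{(j)}\in U_w$ of steps $j=v+1,\dots,w-1$, each time removing the leading term, until an element of $G_w$ remains. Take $c^{(j)}=id$ when the term to be removed is zero, and take $c^{(j)}\in U_{w+1}$ when $w/j$ is not a power of $p$. Then
\begin{equation}\label{fact}
o_w(g)=\sum_{j=w/p^s>v,\ s\geq1}o_w(c^{(j)}).
\end{equation}
If $g$ is a curve of step $v$, then so are all the successive quotients, and only multiples $j$ of $v$ contribute.

We prove (ii) by descending induction on $v$. Let $c\in U_w$ be a curve of step $v$. If $v$ does not divide $w$, then $(c*0)_w=0$ and $c\in U_{w+1}$. Otherwise $w=p^rmv$, where $m>1$ is not divisible by $p$. The polynomial $\rho(\lambda)=1+\lambda^m-(1+\lambda)^m$ has degree exactly $m-1<N$, so $\rho(\lambda)\neq0$ for some $\lambda\in\Lambda$. The curve
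$$
g=c\cdot c[\lambda]\cdot c[1+\lambda]^{-1}
$$
has zero leading term, and $o_w(g)=\rho(\lambda)^{p^r}o_w(c)$ by (\ref{scale}). A number $w/p^s$ is a multiple of $v$ only for $s\leq r$. So (\ref{fact}) gives $o_w(g)\in B^r_w$, and therefore
\begin{equation}\label{key}
o_w(c)\in B^r_w .
\end{equation}
Thus $o_w(c)=o_w(c')$ for a curve $c'\in U_w$ of step $mv$, and (\ref{corr}) proves (ii).

Now let $w=p^rv$. By (\ref{fact}),
\begin{equation}\label{low}
o_w(U_w\cap G_{v+1})\subset B^{r-1}_w .
\end{equation}
Hence $\beta_r$ is well defined. It is additive, it is semilinear by (\ref{scale}), and its image is as stated by the definition of $B^r_w$. It vanishes on $Z_v(w+1)$, and its kernel lies in $Z_v(w+1)$ by (\ref{corr}). This proves (iii). Formula (\ref{fact}) with $v=0$ gives (iv).

Let $g\in U_{w+1}\cap G_v$ have leading term $z$. If $v=w$, then $z$ is a cocycle, so $z\in Z_w(w+1)$. If $v<w$, then $z\in Z_v(w)$, and by (ii) it remains to consider $w=p^rv$. Write $g=cg'$, where $c\in U_w$ is a curve of step $v$ and $g'\in U_w\cap G_{v+1}$. Then $o_w(c)=-o_w(g')\in B^{r-1}_w$ by (\ref{low}). So $\beta_r(z)=0$ and $z\in Z_v(w+1)$. This is (i) for $w+1$.

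The size of the field was used only to obtain (\ref{key}). If $\Lambda$ has fewer than $N$ elements, take a finite extension $K$ with at least $N$ elements. The Hochschild complex of the $K$-algebra $K\otimes A$ is obtained by extension of scalars, and the theorem holds for it when $w\leq N$. Mark its groups with a tilde. We repeat the induction for $A$, adding to (i) the assertion $\tilde Z_v(w)=K\otimes Z_v(w)$. This assertion and (iii) over $K$ give $\tilde B^r_w=K\otimes B^r_w$, by induction on $r$. Hence (\ref{key}) over $K$ implies (\ref{key}) over $\Lambda$, and the step goes through. The added assertion for $w+1$ follows from (ii) and (iii), because the kernel of a semilinear map over a perfect field commutes with extension of scalars. Since $N$ was arbitrary, the theorem is proved.

\medskip

By Lemma \ref{inner} and (i), every $Z_v(w)$ contains the coboundaries. So the $\beta_r$ are operations in cohomology. By (ii) and (iii), $\beta_1:H^1_v\to H^2_{pv}$ is defined everywhere, and $\beta_r$ is defined on the kernel of $\beta_{r-1}$. The group $B_w$ consists of the sums of values of these operations. For $p=2$ and a cocycle $z\in C^1_v$ one has $(\varepsilon(z)*0)_{2v}=z\smile z$, so $\beta_1$ is the cup square.

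Suppose now that $A$ has finite type. Then each $C^i_w$ is linearly compact: it is a product of copies of the discrete field $\Lambda$, that is, the dual $V=Hom(V',\Lambda)$ of a vector space. The continuous linear maps between such spaces are the duals of linear maps. So they have closed images, and continuous sections over their images. Over a perfect field the same is true for continuous semilinear maps. A decreasing sequence of nonempty closed affine subspaces has a common point.

For a field $K\supset\Lambda$ put $V_K=Hom(V',K)$. This functor is exact, $K\otimes V$ is dense in $V_K$, and $W_K\cap V=W$ for a closed subspace $W$. The cochains of $K\otimes A$ form the spaces $(C^i_w)_K$. The coboundary, the group operations of $G$ and its action are continuous, since a value on one tensor depends on finitely many coordinates.

\begin{lemma}\label{closed}
Let $\Lambda$ be perfect and let $A$ have finite type. Then $Z_v(w)$ and $B^r_w$ are closed. For a perfect field $K\supset\Lambda$, the corresponding spaces of $K\otimes A$ are $Z_v(w)_K$ and $(B^r_w)_K$.
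\end{lemma}

\noindent{\bf Proof.} We show by induction on $w$ that for all $v<w$ the space $Z_v(w)$ is closed, and that a curve $c(z)\in U_w$ of step $v$ with leading term $z\in Z_v(w)$ can be chosen continuously. For $w=v+1$ take $c(z)=\varepsilon(z)$.

Assume this for $w$. We claim that $B^r_w$ is closed, and that a curve $c_r(x)\in U_w$ of step $w/p^r$ with $o_w(c_r(x))=x$ can be chosen continuously in $x\in B^r_w$. This is trivial for $r=0$. If it holds for $r-1$, then $\beta_r$ is continuous. So its image is closed and has a continuous section $s$, and we can put
$$
c_r(x)=c(sx)\cdot c_{r-1}\bigl(x-o_w(c(sx))\bigr).
$$
Now $Z_v(w+1)$ is closed by Theorem \ref{oper}, and all three factors of (\ref{corr}) can be chosen continuously. This completes the induction.

The last assertion follows by induction on $w$ and $r$ from (ii) and (iii). Indeed, the operation $\beta_r$ of $K\otimes A$ is continuous and semilinear, and it extends that of $A$. By density it is obtained from the latter by extension of scalars. By exactness the same is true of its kernel and image.

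\section{Vanishing of $D(A,A)$}

Call $A$ {\it admissible} if at least one of the following conditions holds:

(a) $p=0$;

(b) $\Lambda$ is perfect and $A$ has finite type;

(c) $Hoch^{n,2-n}(A,A)=0$ for all sufficiently large $n$;

(d) $Hoch^{n,1-n}(A,A)$ is finite dimensional for each $n\geq2$.

\noindent Some care is needed here, because a component of weight $p^rv$ is removed by an automorphism which starts in weight $v$. The product of all these automorphisms need not converge.

\begin{proposition}\label{obstr}
(i) A twisting cochain $a\in F_w$ is equivalent to an element of $F_{w+1}$ if and only if $[a_w]\in B_w$.

(ii) If $A$ is admissible and $a$ is equivalent to an element of $F_w$ for every $w$, then $a$ is equivalent to zero.
\end{proposition}

\noindent{\bf Proof.} Part (i) follows from (\ref{pert}), (\ref{shift}) and Theorem \ref{oper}(iv).

For (ii), fix $v$ and note that any decreasing sequence of cosets of the spaces $Z_v(w)$, $w>v$, has a common point. In case (b) this follows from Lemma \ref{closed}. In the other cases the sequence $Z_v(w)$ stabilizes. For (a) and (c) this is Theorem \ref{oper}(ii),(iii). For (d) it holds because these spaces lie between the coboundaries and the cocycles.

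Let $Y_w=\{g:\ g*a\in F_w\}$. These sets are nonempty and decreasing, and $Y_w$ is a coset $U_wg$. Suppose that all $Y_w$ meet $G_v$; this is true for $v=1$. By Theorem \ref{oper}(i), for $w>v$ the leading terms of the elements of $Y_w\cap G_v$ form a coset of $Z_v(w)$. Let $z_v$ be a common point of these cosets. Replacing $a$ by $\varepsilon(z_v)*a$ replaces $Y_w$ by $Y_w\varepsilon(z_v)^{-1}$, and all these sets meet $G_{v+1}$. In particular the new cochain lies in $F_{v+1}$. Continuing, we find that the product $\cdots\varepsilon(z_2)\varepsilon(z_1)$ takes the original cochain to zero.

\medskip

It remains to find the classes which occur as $[a_w]$. For this we use Kuranishi's construction \cite{Kur}, cf.\ \cite{SS}. It needs no denominators when it is written with $\smile_1$. For $i=2,3$ choose decompositions
$$
C^i_w=\delta C^{i-1}_w\oplus H^i_w\oplus N^i_w
$$
in which the first two summands make up the cocycles. Let $\pi:C^3_w\to H^3_w$ be the projection. Let $\sigma:C^3_w\to N^2_w$ be inverse to $\delta$ on the coboundaries and zero on the other two summands. For $x\in\prod_wH^2_w$ the equation
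$$
a=x+\sigma(a\smile_1a)
$$
has a unique solution $a(x)$, found weight by weight. Put
$$
\kappa(x)=\pi\bigl(a(x)\smile_1a(x)\bigr)\in\prod_wH^3_w .
$$
The component $\kappa_w$ is a polynomial map in $x_1,\dots,x_{w-1}$ with no constant or linear terms. If $x$ begins in weight $w$, then $\kappa_{2w}(x)$ is Gerstenhaber's square $Sq\,x_w=[x_w\smile_1x_w]$. Call a class $x_w\in H^2_w$ {\it unobstructed} if the system $\kappa=0$ has a solution of the form $(0,\dots,0,x_w,x_{w+1},\dots)$.

\begin{lemma}\label{kur}
The cochain $a(x)$ is twisting if and only if $\kappa(x)=0$, and every twisting cochain is equivalent to some $a(x)$. The unobstructed classes in $H^2_w$ are exactly the classes $[a_w]$ with $a\in F_w$.
\end{lemma}

\noindent{\bf Proof.} Let $a=a(x)$ and $R=(b+a)^2=a\smile_1a-\delta a$. By construction $R$ has no coboundary summand, and $\pi R=\kappa(x)$. Since $[b+a,R]=0$, the lowest component of $R$ is a cocycle. If $\kappa(x)=0$, this component also lies in $N^3$, so $R=0$. The converse is clear.

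Let $a\in F_w$. Using (\ref{pert}) we remove the coboundary summands of $a_w,a_{w+1},\dots$ in turn. This keeps $a$ in $F_w$ and does not change $[a_w]$. Now $a=x+n$ with $n\in\prod_j N^2_j$ and $\delta n=a\smile_1a$. Hence $a=a(x)$, and the remaining assertions follow.

\begin{theorem}\label{main}
Let $A$ be an admissible graded algebra. Then $D(A,A)=0$ if and only if, for every $n\geq3$, all unobstructed classes in $Hoch^{n,2-n}(A,A)$ belong to $B_{n-2}$. The condition is necessary for an arbitrary graded algebra.
\end{theorem}

\noindent{\bf Proof.} If $D(A,A)=0$, then $[a_w]\in B_w$ for every $a\in F_w$ by Proposition \ref{obstr}(i). By Lemma \ref{kur} this is the stated condition. Conversely, assume the condition. By the same two statements, every element of $F_w$ is equivalent to an element of $F_{w+1}$. By Proposition \ref{obstr}(ii), every twisting cochain is equivalent to zero.

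\medskip

If all $H^2_w$ vanish, then (c) holds and we recover the theorem of \cite{Kade2}. Here are two consequences which do not involve the map $\kappa$.

\begin{corollary}\label{sq}
Let $A$ be admissible. If for each $w$ every class $x\in H^2_w$ with $Sq\,x=0$ lies in $B_w$, then $D(A,A)=0$. For $p=2$ it is enough that every such nonzero $x$ be the cup square of a class from $H^1_{w/2}$.
\end{corollary}

\begin{corollary}
Suppose that $Hoch^{n,3-n}(A,A)=0$ for $n\geq5$ and that $D(A,A)=0$. Then $H^2_w=B_w$ for all $w$. In particular $H^2_w=0$ if $p$ does not divide $w$, and over a perfect field
$$
\dim H^2_w\leq\sum_{r\geq1,\ p^r|w}\dim H^1_{w/p^r}.
$$
\end{corollary}

Indeed, an unobstructed class has zero square, and under the hypothesis of the second corollary $\kappa=0$.

\begin{theorem}\label{desc}
Let $\Lambda$ be perfect, let $A$ have finite type, and let $K\supset\Lambda$ be any field. A twisting cochain which is equivalent to zero over $K$ is equivalent to zero over $\Lambda$.
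\end{theorem}

\noindent{\bf Proof.} We may enlarge $K$ and assume it perfect. Suppose that $a\in F_w$ is equivalent to zero over $K$. By Proposition \ref{obstr}(i) and Lemma \ref{closed}, we have $[a_w]\in(B_w)_K\cap H^2_w=B_w$. So $a$ is equivalent over $\Lambda$ to an element of $F_{w+1}$, which is still equivalent to zero over $K$. Induction and Proposition \ref{obstr}(ii) finish the proof.

\medskip

Let now $A$ be commutative. The Harrison complex $\bar C(A,A)$ consists of the cochains which vanish on shuffle products. A coderivation belongs to it exactly when it is a derivation of the shuffle product. An element of $G$ has Harrison components exactly when it preserves this product \cite{Kade2}. These elements form a subgroup, and its orbits on Harrison twisting cochains form the set $\bar D(A,A)$.

The subgroup contains $\varepsilon(z)$ for Harrison cochains $z$, and it is stable under $c\mapsto c[\lambda]$ and under infinite products. For $A$ of finite type the Harrison cochains form closed subspaces. So we obtain groups $\bar B_w$ and a notion of unobstructed class, and the proofs from Theorem \ref{oper} onwards apply without change. The one exception is case (d), which rests on Lemma \ref{inner}.

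\begin{theorem}\label{harr}
Let $A$ be a commutative graded algebra satisfying (a), (b), or (c) with $Harr$ in place of $Hoch$. Then $\bar D(A,A)=0$ if and only if, for every $n\geq3$, all unobstructed classes in $Harr^{n,2-n}(A,A)$ belong to $\bar B_{n-2}$. Theorem \ref{desc} also holds in the Harrison complex.
\end{theorem}

\section{Algebras with a prescribed set $D(A,A)$}

We now show that both ingredients of Theorem \ref{main} are needed. The examples come from a construction which turns an elementary deformation problem into a set $D(A,A)$.

Let $\varphi:\Gamma\to\Delta$ be a homomorphism of nonzero finite dimensional unital algebras, graded by $\mathbb N^k$. We call this grading the multidegree; it introduces no signs. Let $u$ be a central variable whose multidegree $|u|\in\mathbb N^k$ is a primitive vector of $\mathbb Z^k$. A {\it lifting} of $\varphi$ consists of the following:

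(1) an $\mathbb N^k$-graded unital algebra $L$ with a multiplicative filtration $L=L^0\supset L^1\supset\dots$ by graded subspaces, finite in each multidegree;

(2) an isomorphism of graded algebras $gr\,L=\Delta[u]$ with $L^j/L^{j+1}=\Delta u^j$;

(3) a graded homomorphism $\psi:\Gamma\to L$ which reduces to $\varphi$ modulo $L^1$.

\noindent An equivalence of liftings is an isomorphism respecting all these data. The element $u$ has a unique homogeneous lift to $L^1$, which need not be central.

\begin{proposition}\label{real}
There is a finite dimensional graded algebra $A$ such that, naturally in the field $K\supset\Lambda$, the pointed set $D(K\otimes A,K\otimes A)$ is the set of equivalence classes of liftings of $K\otimes\varphi$.
\end{proposition}

\noindent{\bf Proof.} All the constructions commute with extension of scalars, so we write them over $\Lambda$.

{\it Step 1. A Koszul algebra.} Let $S=\bigoplus_{0\leq i\leq j\leq5}S_{ij}$ be the algebra of triangular matrices with
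$$
S_{jj}=\Lambda,\ \ S_{ij}=\Gamma\quad(j\leq2),\qquad S_{jj}=\Lambda[u],\ \ S_{ij}=\Delta[u]\quad(j\geq3),
$$
where $i<j$ and $\Gamma$ acts through $\varphi$. An entry of $S_{ij}$ containing $u^n$ is given length $j-i+n$. The part of length zero is $E=\Lambda^6$.

Consider the right modules $P_j=\bigoplus_{l\geq j}S_{jl}$ and $Q_{j+1}=\bigoplus_{l>j}S_{jl}\subset P_j$. For $1\leq j\leq5$ the module $Q_j$ is generated by its part $R_j$ of length one, which is $\Gamma$ or $\Delta$. The kernel of $R_j\otimes P_j\to Q_j$ is spanned by the elements $r\otimes s-1\otimes rs$ with $s\in Q_{j+1}$, where $rs$ is computed entrywise. It is isomorphic to $(R_j/\Lambda)\otimes Q_{j+1}$. Since $Q_6=0$, every $Q_j$ has a finite linear projective resolution.

The $j$-th simple module is $P_j/Q_{j+1}$ for $j\leq2$. For $j\geq3$ it is the cokernel of multiplication by $u$ on $P_j/Q_{j+1}=\Lambda[u]$. So the simple modules have finite linear resolutions too. Thus $S$ is Koszul and $Tor^S(E,E)$ is finite dimensional.

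For a Koszul algebra, the cobar construction of the coalgebra $Tor^S(E,E)$ is a resolution of $S$ (\cite{Pri}; see \cite{BGS} for a semisimple base). Denote it by $(\Omega,d_0)$. It is the tensor algebra over $E$ on $X=\bigoplus X_h$, where $X_h=Tor^S_{h+1}(E,E)$ has homological degree $h$ and length $h+1$, and $d_0$ is quadratic. The resolutions above show that $X$ is triangular and that its diagonal is spanned by three copies of $u$. Hence a nonzero word in $\Omega$ has at most five letters other than these. In particular $\Omega$ is finite dimensional in each multidegree.

{\it Step 2. The algebra $A$.} Let $(h,\gamma)$ run over the differences of homological degree and multidegree between a word and a letter. Only finitely many $h$ occur, and only finitely many $\gamma$ modulo $\mathbb Z|u|$. So there is a homomorphism $\chi:\mathbb Z^k\to\mathbb Z$, positive on $|u|$, which is nonzero on all the nonzero $\gamma$ that occur. To find it, choose it generically on a complement of $\mathbb Z|u|$ and then take $\chi(|u|)$ large. Multiply $\chi$ by a large even number. Then $h+\chi(\gamma)\in\{0,-1\}$ forces $\gamma=0$.

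Let $A=E\oplus X^*$ be the algebra dual to $Tor^S(E,E)$. Grade it so that the dual of a letter of $X_h$ of multidegree $\gamma$ has degree $1+h+\chi(\gamma)$.

Let $C'$ be the complex of normalized Hochschild cochains relative to $E$. Since $E$ is separable, it computes the Hochschild cohomology \cite{GS}. A cochain of $C'$ with values in $E$ can only have duals of $u$ as arguments, so its total degree is not positive. Therefore the elements of $C'$ in $C^1_w$ and $C^2_w$ have values in $X^*$, and are dual to $E$-bimodule maps $X\to\Omega$.

By Lemma \ref{inv} and the choice of $\chi$, we get the following description. The set $D(A,A)$ consists of the differentials $d$ on the $E$-algebra $\Omega$ which lower $h$ by one, preserve the multidegree, and differ from $d_0$ by terms raising the length. They are taken up to automorphisms which preserve $h$ and the multidegree, and differ from the identity by terms raising the length.

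{\it Step 3. Filtered algebras.} A deformation of $S$ will mean a multigraded filtered $E$-algebra $\tilde S$, with filtration finite in each multidegree, together with an identification of $gr\,\tilde S$ with $S$ graded by length. We claim that $d\mapsto H_0(\Omega,d)$ identifies $D(A,A)$ with the set of isomorphism classes of deformations. The argument is that of the filtered models of \cite{HS}. It uses the following elementary fact. Let $M'\to M\to M''$ be a complex of finitely filtered spaces whose associated graded complex is exact at $M$. Then the complex is exact at $M$ in each filtration degree, and $gr$ commutes with the kernels and images of both maps.

First, this shows that $(\Omega,d)$ is a filtered resolution of $H_0(\Omega,d)$, and that $gr\,H_0(\Omega,d)=S$.

Next, given $\tilde S$, lift the map $\Omega_0\to S$ to $\tilde S$. Suppose that $d$ is defined on $X_0,\dots,X_h$, so that $\Omega_h\to\dots\to\Omega_0\to\tilde S\to0$ is a complex. By the fact above, for $x\in X_{h+1}$ the cycle $d_0x$ lifts to a cycle of this complex. We take the lift as $dx$. Thus every deformation occurs.

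Finally, let an isomorphism of deformations $H_0(\Omega,d)\to H_0(\Omega,d')$ be given. Lift it to an automorphism $f$ of $\Omega_0$ which is the identity on $gr$. If $f$ is defined on $X_0,\dots,X_h$ and $x\in X_{h+1}$, then $f(dx)-d'x$ is a cycle of the augmented complex, of higher filtration than $x$. So it equals $d'y$ with $y$ of higher filtration, and we put $f(x)=x+y$. This proves the claim.

{\it Step 4. Liftings.} A lifting gives a deformation of $S$: in the definition of $S$ replace $\Delta[u]$ by $L$ and $\varphi$ by $\psi$.

Conversely, let $\tilde S$ be a deformation. Its corner with indices $0,1,2$ is that of $S$, because each entry there is concentrated in one length. The element $1\in S_{j-1,j}$ has a unique lift $\iota_j$ of multidegree zero. Put $L=\tilde S_{05}$ and
$$
\eta_{ij}:\tilde S_{ij}\to L,\qquad \eta_{ij}(s)=\iota_1\cdots\iota_i\,s\,\iota_{j+1}\cdots\iota_5 .
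$$
For $i<j$ and $j\geq3$ this map is bijective, as one sees on $gr$. For $j=3,4$ define a product on $L$ by $x\circ_jy=\eta_{0j}^{-1}(x)\,\eta_{j5}^{-1}(y)$. Both products have the unit $\iota_1\cdots\iota_5$. Associativity of $\tilde S$ on $\tilde S_{03}\otimes\tilde S_{34}\otimes\tilde S_{45}$ gives
$$
(x\circ_3y)\circ_4z=x\circ_3(y\circ_4z).
$$
Taking the unit for $y$, we see that the two products coincide. Hence they are associative.

For $s\in\tilde S_{ij}$ and $s'\in\tilde S_{jl}$ we have $\eta(ss')=\eta(s)\circ\eta(s')$. For $j=3,4$ this is the definition. For $j\leq2$, write $s'\iota_{l+1}\cdots\iota_5=\iota_{j+1}\cdots\iota_3s''$ and use $\circ_3$. For $j=5$, write $\iota_1\cdots\iota_is=s''\iota_5$ and use $\circ_4$. Hence $L$, with its filtration shifted by $5$ and with $\psi=\eta_{01}$, is a lifting, and $\tilde S$ is the deformation built from it. No choices were made, so isomorphisms correspond to equivalences. The proposition is proved.

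\begin{theorem}\label{cone}
For any forms $f_1,\dots,f_m\in\Lambda[x_1,\dots,x_n]$ of positive degrees there is a finite dimensional graded algebra $A$ such that, for every field $K\supset\Lambda$,
$$
D(K\otimes A,K\otimes A)=\{c\in K^n:\ f_1(c)=\dots=f_m(c)=0\}.
$$
\end{theorem}

\noindent{\bf Proof.} Let $d\geq1$ bound the degrees of the forms. Let $\Gamma$ be the quotient of $\Lambda[x_1,\dots,x_n]$ by the $f_j$ and by all monomials of degree $d+1$. Let $\Delta=\Lambda[s]/(s^{d+1})$ and $\varphi(x_i)=0$. Put $|s|=(1,0)$, $|u|=(0,1)$ and $|x_i|=(1,1)$. Each multidegree of $\Delta[u]$ contains at most one monomial. So any lifting has $L=\Delta[u]$, and the only equivalence is the identity. The map $\psi$ has the form $x_i\mapsto c_isu$, and it is well defined exactly when all $f_j(c)$ vanish.

\begin{theorem}\label{frob}
For every prime $p$ there is a finite dimensional graded algebra $A$ over $\mathbb F_p$ such that, naturally in the field $K\supset\mathbb F_p$, the set $D(K\otimes A,K\otimes A)$ is the quotient $K/K^p$ of additive groups.
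\end{theorem}

\noindent{\bf Proof.} Take noncommuting letters $x_1,x_2,x_3,y_1,y_2$ whose multidegrees are the basis vectors of $\mathbb N^5$, and put $t=x_1^px_2^{2p}x_3^p$. Let $\Gamma$ be the monomial algebra whose basis consists of the contiguous subwords of $ty_1$ and $ty_2$, including the empty one. All other words are zero.

Let $\partial y_2=ty_2$, and let $\partial$ vanish on the other basis words. Every letter annihilates $ty_2$ on both sides, so $\partial$ is a derivation. Since $\partial^2=0$, the element $z^p$ is central in the Ore extension $\Gamma[z;\partial]$, in which $[z,\gamma]=\partial\gamma$. Put
$$
\Delta=\Gamma[z;\partial]/(z^p),\qquad |u|=(1,2,1,0,0),\qquad |z|=|t|=p|u|,
$$
and let $\varphi$ be the inclusion. Extend the scalars to $K$ and write $\omega=u^p$. For $c\in K$ we have the lifting
$$
L_c=\Gamma[z;\partial][u]/(z^p-c\,\omega^p).
$$

Let $L$ be any lifting. Regard $\Gamma$ and $u$ as lying in $L$, and choose a homogeneous lift of $z$. The elements $\gamma u^kz^i$, where $\gamma$ is a basis word, $i<p$ and $k\geq j$, form a basis of $L^j$.

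A basis word containing both $x_1$ and $x_3$ contains $x_2$ exactly $2p$ times. It follows that the only basis words with multidegree in $\mathbb Z|u|$ are $1$ and $t$. It also follows that, for a letter $\xi$, the only basis words with multidegree in $|\xi|+\mathbb Z|u|$ are $\xi$ itself and, when $\xi=y_i$, the word $ty_i$.

The elements $[u,\xi]$ and $[z,u]$ lie in $L^2$, and $[z,\xi]-\partial\xi$ lies in $L^1$. Comparing multidegrees, we get
$$
[u,\xi]=0,\qquad [z,u]=\alpha_u\,u\,\omega,\qquad [z,\xi]=\partial\xi+\alpha_\xi\,\xi\,\omega
$$
with scalars $\alpha_u,\alpha_\xi$. All exponents in $\omega$ and $t$ are divisible by $p$. Hence $\omega$ is central and $[z,t]=0$. In the same way, $z^p\in L^1$ gives a relation
\begin{equation}\label{rel}
\Phi(z)+t\,\Psi(z)=0,
\end{equation}
where $\Phi$ and $\Psi$ are polynomials over $K[\omega]$, $\Phi$ is monic of degree $p$, and $\Psi$ has smaller degree.

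Since $y_it=0$, we have $y_i\Phi(z)=0$. Multiplying (\ref{rel}) by $y_1$ on the right, and writing $\alpha=\alpha_{y_1}$, we obtain
$$
y_1\bigl(\Phi(z+\alpha\omega)-\Phi(z)\bigr)+ty_1\Psi(z+\alpha\omega)=0 .
$$
Both polynomials have degree less than $p$ in $z$, so $\Psi=0$. Now multiply by $y_2$ on the right. With $\alpha=\alpha_{y_2}$ we obtain
$$
y_2\bigl(\Phi(z+\alpha\omega)-\Phi(z)\bigr)+ty_2\Phi'(z+\alpha\omega)=0 .
$$
So the derivative $\Phi'$ is zero, and by homogeneity $\Phi(z)=z^p-c\,\omega^p$. Finally, let $\xi$ be a letter or $u$. Then
$$
0=\Phi(z)\xi=\xi\,\Phi(z+\alpha_\xi\omega)=\alpha_\xi^p\,\xi\,\omega^p,
$$
so $\alpha_\xi=0$. Thus $L$ is equivalent to $L_c$.

An equivalence $L_c\to L_{c'}$ fixes $\Gamma$ and $u$. By the multidegrees it sends $z$ to $z+\lambda\omega$ for some $\lambda\in K$. This substitution defines an equivalence exactly when $c=c'+\lambda^p$. The theorem now follows from Proposition \ref{real}.

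\medskip

Over an imperfect field $K$ this algebra has a nonzero unobstructed class, by Theorem \ref{main}. The class stays nonzero and unobstructed over the algebraic closure of $K$, where $D=0$. So $B_{n-2}$ cannot be replaced by zero in Theorem \ref{main}, even for finite dimensional algebras over an algebraically closed field.

The commutative case needs a different construction.

\begin{theorem}\label{quad}
Let $p=0$, and let $q_1,\dots,q_m$ be quadratic forms on a finite dimensional space $V$. There is a finite dimensional connected commutative algebra $A$, concentrated in even nonnegative degrees, such that
$$
\bar D(A,A)=\{x\in V:\ q_1(x)=\dots=q_m(x)=0\}.
$$
\end{theorem}

\noindent{\bf Proof.} Let $\Gamma=\Lambda\oplus V\oplus\Lambda^m$ be the commutative algebra with summands in degrees $0,28,56$, in which $x^2=(q_1(x),\dots,q_m(x))$ for $x\in V$. Let $R=\Lambda\oplus\Lambda e\oplus\Lambda f$, where $e$ and $f$ have degrees $10$ and $22$ and $e^2=ef=f^2=0$. Put $A=\Gamma\otimes R$. It lives in the degrees
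$$
0,\ 10,\ 22,\ 28,\ 38,\ 50,\ 56,\ 66,\ 78 .
$$
In characteristic zero, Harrison cohomology is Andr\'e--Quillen cohomology with the index shifted by one, and it can be computed with normalized cochains \cite{Qui}, \cite[Ch.~4]{Lod}. In particular, restriction gives an isomorphism
$$
Harr^{n,k}(A,A)=Harr^{n,k}(\Gamma,A)\oplus Harr^{n,k}(R,A).
$$
A normalized cochain on $\Gamma$ of type $(n,2-n)$, $n\geq3$, has values of degree at least $27n+2>78$. So it is zero.

Consider a normalized cochain on $R$ of type $(n,i-n)$, where $n\geq2$ and $i=1,2$. Its value on a tensor with $j$ factors $e$ and $l$ factors $f$ has degree $9j+21l+i$. By the list of degrees, the only possibilities are $(j,l)=(3,0)$ for $i=1$, and $(4,0)$, $(6,0)$, $(3,1)$ for $i=2$.

The tensors in $e,f$ modulo shuffle products are dual to the free graded Lie algebra on two odd generators $\alpha,\gamma$. Its components $(j,0)$ vanish for $j\geq3$, and its component $(j,1)$ has the basis $ad_\alpha^j\gamma$. Let $\theta$ be the Harrison cochain of $R$ dual to the derivation $\alpha\mapsto0$, $\gamma\mapsto ad_\alpha^3\gamma$. It is a cocycle, because all products of $e$ and $f$ vanish. We conclude that there are no nonzero normalized Harrison cochains from $R$ to $A$ of type $(n,1-n)$, $n\geq2$. Those of type $(n,2-n)$ are the cochains $x\theta$ with $x\in V$ and $n=4$.

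Extend $x\theta$ to $A$ by $\Gamma$-multilinearity. These cocycles represent $Harr^{4,-2}(A,A)=V$, and the other groups $Harr^{n,2-n}(A,A)$, $n\geq3$, vanish. We have
$$
x\theta\smile_1x\theta=x^2(\theta\smile_1\theta),
$$
and $\theta\smile_1\theta$ is dual to the nonzero derivation $\gamma\mapsto\pm ad_\alpha^6\gamma$. There are no cochains of type $(6,-4)$ on $R$. Hence $Sq(x\theta)=0$ only if $x^2=0$, and in that case $a(x)=x\theta$ is a twisting cochain. By Lemma \ref{kur}, these cochains represent all of $\bar D(A,A)$. They are pairwise inequivalent by (\ref{shift}) and Theorem \ref{oper}(iv), because $\bar B_2=0$.

\section{Degeneracy of $A(\infty)$-structures}

It is shown in \cite{Kade2} that putting $a_w=m_{w+2}$ identifies $D(A,A)$ with the set of $A(\infty)$-structures on $A$ having $m_1=0$ and the given $m_2$, taken up to morphisms whose first component is the identity. Commutative structures correspond in the same way to $\bar D(A,A)$. Every element of $D(A,A)$ comes from a differential algebra with homology $A$, and this differential algebra is formal exactly when the element is zero (see \cite{Kade1}, \cite{Lunts}). So Theorems \ref{main} and \ref{harr} give the following.

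\begin{corollary}
An admissible graded algebra $A$ is intrinsically formal if and only if every unobstructed class in $Hoch^{n,2-n}(A,A)$, $n\geq3$, is a sum of values of the operations $\beta_r$. Under the hypotheses of Theorem \ref{harr}, the same holds for commutative structures and Harrison cohomology.
\end{corollary}

\begin{corollary}
The following conditions on a field $\Lambda$ are equivalent:

(i) $\Lambda$ is perfect;

(ii) every differential algebra over $\Lambda$ with homology of finite type which becomes formal over some extension field is formal over $\Lambda$.
\end{corollary}

\noindent{\bf Proof.} Theorem \ref{desc} shows that (i) implies (ii). If $p>0$ and $c\in\Lambda$ is not a $p$-th power, then its class in Theorem \ref{frob} is nonzero over $\Lambda$ and zero over $\Lambda(c^{1/p})$.

\medskip

Finally let $\Lambda=\mathbb Q$, and let $A$ be commutative, finite dimensional and simply connected. Then $\bar D(A,A)=0$ means that $A$ is the cohomology algebra of only one rational homotopy type \cite{Kade3}, \cite{SS}.

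\begin{corollary}
The problem of deciding whether $\bar D(A,A)=0$ for such an algebra is algorithmically equivalent to the problem of deciding whether a system of polynomial equations has a rational solution.
\end{corollary}

\noindent{\bf Proof.} A normalized cochain of type $(n,2-n)$ or $(n,3-n)$ has values of degree greater than $n$. So it vanishes once $n$ reaches the top degree of $A$. Hence $\kappa=0$ is a finite system of polynomial equations, computable from the multiplication table of $A$. By Theorem \ref{harr}, one has to decide whether it has a rational solution with some coordinate invertible.

Conversely, let a system be given. By adding unknowns we make its equations of degree at most two in $x_1,\dots,x_n$. With one more unknown $x_0$ we turn them into quadratic forms. Following a known device, usually credited to R.~M.~Robinson, we add the equations
$$
s^2-2t^2=x_0^2,\qquad x_1^2+\dots+x_n^2+y_1^2+\dots+y_4^2=s^2 .
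$$
A rational solution with $x_0=0$ is zero. On the other hand, any solution of the given system extends to a solution with $x_0=1$. Indeed, Pell's equation has solutions with $s$ arbitrarily large, and a positive rational number is a sum of four squares. Thus the algebra which Theorem \ref{quad} attaches to these forms has $\bar D(A,A)=0$ exactly when the given system has no rational solution.

\medskip

A proof that the second problem is undecidable is given in the recent preprint \cite{OAI}. Granting that result, no algorithm recognizes intrinsically formal rational cohomology algebras. Nothing else in this paper depends on it.

\end{document}
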